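\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\PP}{\mathbb P}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Splitting of vector bundles beyond ample chains and toric varieties}
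\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We weaken both hypotheses of Sayrafi's Horrocks-type splitting criterion. We prove a version on every smooth projective variety. We replace ample differences by effective ones on a class of toric varieties that contains a modification of each smooth projective toric variety. On toric surfaces, toric varieties of Picard rank two, products of projective spaces and Bott towers, we allow the summands to form two nef chains. Three chains are too many.
\end{abstract}

\maketitle

\section{Introduction}

Horrocks proved that a vector bundle on $\PP^n$ without intermediate cohomology is a sum of line bundles \cite{Hor64}. On most other varieties the line bundles themselves have intermediate cohomology, so one compares a bundle with a prescribed split bundle instead.

Let $X$ be a smooth projective variety of dimension $n\ge1$ over an algebraically closed field $k$, and let
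\[ \E'=\bigoplus_{i=1}^t\OO(D_i)^{r_i}, \]
where the classes $D_i\in\Pic X$ are distinct. The \emph{table} of a vector bundle $\E$ is the collection of numbers $h^q(X,\E\otimes\cL)$ for $q\ge0$ and $\cL\in\Pic X$. We call $\E'$ \emph{determined} if every vector bundle with the same table is isomorphic to $\E'$. A set of classes is an \emph{ample}, \emph{nef} or \emph{effective chain} if it can be ordered so that consecutive differences have that property.

Eisenbud, Erman and Schreyer showed that $\E'$ is determined when $X$ is a product of projective spaces and the $D_i$ form a nef chain \cite[Thm.~7.2]{EES15}. Brown and Sayrafi proved the same for toric varieties of Picard rank two \cite[Thm.~1.5]{BS24}. Sayrafi treated all smooth projective toric varieties, for ample chains \cite[Thm.~1]{Say24}. More recently, Yu gave a criterion for nef chains that uses invariant curves and $c_2$ in place of the table \cite{Yu26}.

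Our first result removes the toric hypothesis. The toric case of part (c) is Sayrafi's theorem.

\begin{theorem}\label{thm:general}
Let $X$ be a smooth projective variety of dimension $n$.
\begin{enumerate}
\item[(a)] There is an ample divisor $A$, depending only on $X$, such that $\E'$ is determined whenever all $D_{i+1}-D_i-A$ are nef and all $r_i\le3$.
\item[(b)] If $n\ge2$ and $X$ is the blow-up of a smooth projective variety at a point, then {\rm(a)} holds with no bound on the $r_i$.
\item[(c)] Suppose that $X$ is toric, or that $\operatorname{char}k=0$ and some simple normal crossing anticanonical divisor has $n$ components $B_1,\dots,B_n$ such that $X$ and all intersections of the $B_j$ are nonempty and rationally connected. Then $\E'$ is determined whenever the $D_i$ form an ample chain.
\end{enumerate}
\end{theorem}

The next two results weaken the ordering hypothesis. They place no restriction on the multiplicities or on the characteristic.

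\begin{theorem}\label{thm:effective}
Let $X$ be a smooth projective toric variety. Suppose that every ray generator occurs in a linear relation with positive coefficients among at most three ray generators. Then $\E'$ is determined whenever the $D_i$ form an effective chain.
\end{theorem}

This covers all toric surfaces, and all fans whose set of rays is centrally symmetric. Hence it covers a toric modification of any given toric variety (Remark~\ref{rem:cofinal}). For Hirzebruch surfaces such a criterion is indicated in \cite[\S2]{Say24}.

\begin{theorem}\label{thm:two}
Let $X$ be one of the following smooth projective toric varieties:
\begin{enumerate}
\item[(a)] a surface;
\item[(b)] a tower $X=X_m\to\dots\to X_0=\Spec k$, where $X_j$ is the projectivization of a sum of $n_j+1$ line bundles on $X_{j-1}$ and $1\le n_1\le\dots\le n_m$;
\item[(c)] a variety of Picard rank two.
\end{enumerate}
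Then $\E'$ is determined whenever $\{D_1,\dots,D_t\}$ is a union of two nef chains.
\end{theorem}

Case (b) includes products of projective spaces and Bott towers, so Theorem~\ref{thm:two} contains the criteria of \cite{EES15,BS24}. No relation between the two chains is required. For instance, $\OO(D_1)^{r_1}\oplus\OO(D_2)^{r_2}$ is always determined on these varieties.

Each theorem is sharp in the following sense. In Theorem~\ref{thm:general}(a), the bound $3$ cannot be raised and ample differences do not suffice. In every dimension $n\ge3$, Theorem~\ref{thm:effective} fails without a hypothesis on the fan. On $\PP^1\times\PP^b$, \emph{any} three pairwise incomparable classes are the summands of a split bundle that is not determined. We do not know whether Theorem~\ref{thm:two} holds on every smooth projective toric variety.

For Theorems~\ref{thm:general} and~\ref{thm:effective} we work downward from the largest summand, as in \cite{EES15,BS24,Say24}, but we use no resolution of the diagonal of $X$. In Theorem~\ref{thm:two} there may be no largest summand. There we compare the Cox module of $\E$ with its dual, and show that a failure of freeness produces three incomparable summands.

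\subsection*{Outline}
Theorem~\ref{thm:general} is proved in \S\ref{sec:general}, and Theorems~\ref{thm:effective} and~\ref{thm:two} in \S\ref{sec:toric}. The examples are in \S\ref{sec:sharp}.

\section{Splitting criteria on smooth projective varieties}\label{sec:general}

In this section and the next, $\E$ is a vector bundle with the table of $\E'$. By Serre duality, $\E^*$ has the table of $\E'^*$. Any injection $\E'\to\E$ is an isomorphism, since the Hilbert polynomials agree.

Suppose that effective divisors $B_1,\dots,B_n$ meet in a single reduced point $p$. For $I\subset\{1,\dots,n\}$ put $B_I=\sum_{j\in I}B_j$.

\begin{definition}
A vector bundle $\cG$ is \emph{$B$-regular} if $H^q(\cG(-B_I))=0$ for all $I$ and $0<q<|I|$.
\end{definition}

\begin{lemma}\label{lem:rank}
If $\cG$ is $B$-regular, then $H^0(\cG)\to\cG|_p$ has rank $\sum_I(-1)^{|I|}h^0(\cG(-B_I))$.
\end{lemma}
\begin{proof}
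The Koszul complex with terms $\cK_j=\bigoplus_{|I|=j}\cG(-B_I)$ resolves $\cG|_p$. Let $Z_j$ be the image of $\cK_j\to\cK_{j-1}$. Descending induction on $j$, using $0\to Z_{j+1}\to\cK_j\to Z_j\to0$, gives $H^q(Z_j)=0$ for $0<q<j$. So these sequences are exact on global sections for $j\ge1$. The formula follows, as $H^0(Z_1)$ is the kernel of evaluation.
\end{proof}

\begin{proposition}\label{prop:point}
Suppose that $\OO_X$ is $B$-regular, and that for all $I$ and all $D=D_j-D_i$ with $j>i$,
\begin{equation}\label{eq:van}
H^q(\OO(D-B_I))=0\ \ (q>0),\qquad H^q(\OO(-D-B_I))=0\ \ (q<n).
\end{equation}
Then $\E\cong\E'$.
\end{proposition}
\begin{proof}
The bundle $\E'(-D_i)$ is $B$-regular, hence so is $\E(-D_i)$. The sum in Lemma~\ref{lem:rank} equals $1$ for $\OO_X$, equals $\chi(\OO_p)=1$ for $\OO(D)$, and vanishes for $\OO(-D)$. Thus the maps $\OO(D_i)\to\E$ span a subspace of $\E|_p$ of dimension $\sum_{j\ge i}r_j$. For $i=t,\dots,1$ in turn, choose $r_i$ such maps whose values at $p$ are independent modulo those already chosen. The resulting map $\E'\to\E$ is bijective at $p$, and so is injective.
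\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(b) and (c)]
For (b), let $\pi\colon X\to X'$ be the blow-up and $B_1$ its exceptional divisor. Take a very ample $H$ on $X'$ with $H^q(\OO(-jH))=0$ for $q<n$ and $j\ge1$. Let $B_2,\dots,B_n$ be general members of $|\pi^*H-B_1|$. They cut out a reduced point of $B_1\cong\PP^{n-1}$. If $|I|\ge2$, then $-B_I\sim-j\pi^*H+eB_1$ with $j\ge1$ and $0\le e<n$. Since $R\pi_*\OO(eB_1)=\OO_{X'}$, the bundle $\OO_X$ is $B$-regular. Fujita vanishing \cite[1.4.35--36]{Laz04} and Serre duality provide $A$ such that \eqref{eq:van} holds whenever $D-A$ is nef.

For (c) in the toric case, use the toric boundary and its $n$ components through a fixed point. In both cases each $X_J=\bigcap_{j\in J}B_j$, including $X_\emptyset=X$, has $H^*(\OO_{X_J})=k$. For $i\in I$ and $I\cap J=\emptyset$ there is an exact sequence
\[0\to\OO_{X_J}(-B_I)\to\OO_{X_J}(-B_{I\setminus i})\to\OO_{X_{J\cup i}}(-B_{I\setminus i})\to0.\]
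By induction on $|I|$, its first term has no cohomology. So $\OO_X$ is $B$-regular.

Let $D$ be ample and let $\Theta$ be a sum of distinct components of the anticanonical divisor. Then $H^q(\OO(K_X+\Theta+D))=0$ for $q>0$. This is \cite[Cor.~2.5]{Mus02} in the toric case, and Kawamata--Viehweg vanishing for $D+\epsilon\Theta$ in characteristic zero. Taking $\Theta$ to be the complement of $B_I$, and then $B_I$ itself, gives \eqref{eq:van}.
\end{proof}

\begin{remark}
Part (c) applies, for example, to the blow-up of $\PP^2$ at any finite set of smooth points of the coordinate triangle, in characteristic zero.
\end{remark}

An arbitrary variety need not have a point cut out by $n$ divisors. We use a finite projection instead.

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
Fix a very ample $\OO_X(1)$, which we also use to measure degrees, and a finite map $f\colon X\to\PP^n$ with $f^*\OO(1)=\OO_X(1)$. Choose $m\ge n$ with $H^q(\OO_X(j))=0$ for $q>0$ and $j\ge m-n$.

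Let $\mathbf N$ consist of $\OO_X$ and the line bundles $\cN$ of negative degree with $H^0(\cN(m))\ne0$. Effective divisors of bounded degree form a bounded family. Hence the bundles $(\omega_X\otimes\cN^{-1})^{\pm1}$, for $\cN\in\mathbf N$, can be resolved for $n$ steps by sums of bundles $\OO_X(-a)$ with $a\le c$, for some fixed $c\ge0$. It follows that for any $e$-regular bundle $\cG$,
\begin{equation}\label{eq:uniform}
H^q\bigl(\cG\otimes(\omega_X\otimes\cN^{-1})^{\pm1}(j)\bigr)=0\quad\text{for } q>0,\ j\ge e+c,\ \cN\in\mathbf N.
\end{equation}
Put $l=m+2c+2n$. By Fujita vanishing, choose an ample $A$ such that $H^q(\OO(-D)(j))=0$ for $q<n$ and $0\le j\le l$ whenever $D-A$ is nef. After a twist, $D_t=0$ and $\E'=\OO_X^r\oplus\cQ'$ with $r=r_t$. By induction on $t$, it suffices to split $\OO_X^r$ off $\E$.

\emph{Step 1: a subbundle of rank $r$.} Put $\cG=f_*\E$. For $m-n\le j\le l$, the bundle $\cG(j)$ has no intermediate cohomology and $h^0(\cG(j))=r\chi(\OO_X(j))$. Beilinson's spectral sequence \cite{Bei78} for $\cG(m)$ has terms $H^q(\cG(m-i))\otimes\Omega^i(i)$, and only the rows $q=0,n$ occur. It yields an exact sequence of bundles $0\to\cG_+\to\cG\to\cG_-\to0$, where row $0$ resolves $\cG_+(m)$ and row $n$ coresolves $\cG_-(m)$. By Bott's formula,
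\begin{equation}\label{eq:pm}
H^q(\cG_+(j))=0\ \ (q>0),\qquad H^q(\cG_-(j))=0\ \ (q<n)
\end{equation}
for $m-n\le j\le m$. So $\cG_+$ is $m$-regular, and its Hilbert polynomial is $r\chi(\OO_X(j))$, since the two agree at $n+1$ values. Counting sections now extends \eqref{eq:pm} to $m-n\le j\le l$.

The sheaf $\cG_+(m)$ is globally generated, and $H^0(\cG_+(m+1))=H^0(\cG(m+1))$. Therefore multiplication by $H^0(\OO_X(1))$ maps $\cG_+$ into $\cG_+(1)$. By very ampleness, $\cG_+$ is an $f_*\OO_X$-submodule. So our sequence is the pushforward of a sequence
\[0\to\cV\to\E\to\cQ\to0.\]
Its terms are maximal Cohen--Macaulay, hence locally free. The bundle $\cV$ is $m$-regular and has the Hilbert polynomial of $\OO_X^r$. Both $\cQ^*\otimes\omega_X$ and $\cQ'^*\otimes\omega_X$ are $(n-l)$-regular.

\emph{Step 2: splitting.} Let $\cL=\omega_X\otimes\cN^{-1}$ with $\cN\in\mathbf N$. By \eqref{eq:uniform}, the bundles $\cV\otimes\cL(j)$ and $\cL(j)$ have no higher cohomology for $j\ge m+c$. The bundles $\cQ\otimes\cL(j)$ and $\cQ'\otimes\cL(j)$ have only top cohomology for $j\le l-n-c=m+c+n$. Comparing $h^n$ for $\E$ and $\E'$ at the $n+1$ common values of $j$ shows that $\cQ\otimes\cL$ and $\cQ'\otimes\cL$ have the same Hilbert polynomial. Taking $j=0$, we get
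\[H^{n-1}(\cQ\otimes\cL)=0,\qquad h^n(\cQ\otimes\cL)=h^n(\cQ'\otimes\cL),\]
and hence $h^n(\cV\otimes\cL)=r\,h^n(\cL)$.

For $\cN=\OO_X$, the vanishing says that $\Ext^1(\cQ,\OO_X)=0$. For the other $\cN\in\mathbf N$, the last equality says that there is no nonzero map $\cV\to\cN$. As $\cV(m)$ is globally generated, $\cV$ has no nonzero map to any line bundle of negative degree.

\emph{Step 3: triviality of $\cV$.} The space $H^0(\cV)=H^0(\E)$ has dimension $r$. By the table, no nonzero section vanishes on a divisor. Let $\cW\subset\cV$ be the saturation of the subsheaf generated by these sections. If $\cW$ has rank one, then it is trivial and $r=1$.

Suppose $\cW$ has rank two and $r=3$. Then $\deg\cW=-\deg(\cV/\cW)\le0$ by Step 2. So two generically independent sections trivialize the reflexive sheaf $\cW$, contradicting $h^0(\cW)=3$.

As $r\le3$, the map $\OO_X^r\to\cV$ is therefore injective, and so bijective. By Step 2, $\E\cong\OO_X^r\oplus\cQ$.
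\end{proof}

\section{Weaker orderings on toric varieties}\label{sec:toric}

Now let $X$ be toric, with fan $\Sigma$, ray generators $u_\rho$, Cox ring $S=k[x_\rho]$ and irrelevant ideal $\fb$; see \cite{CLS11}. Put
\[M=\bigoplus_{\cL\in\Pic X}H^0(\E\otimes\cL),\qquad F=\bigoplus_iS(D_i)^{r_i}.\]
Then $M$ is the module of sections of the pullback of $\E$ to $\Spec S\setminus V(\fb)$. It is finitely generated, reflexive, and locally free off $V(\fb)$. Its dual is the module of $\E^*$. The module $H^i_\fb(M)$ vanishes for $i\le1$ and equals $\bigoplus_\cL H^{i-1}(\E\otimes\cL)$ for $i\ge2$.

Let $R$ be a polynomial ring over a field $\kappa$, graded by an abelian group $G$. The \emph{$K$-polynomial} of a finitely generated graded module $N$ is
\[K(N)=\sum_i(-1)^i\Hilb\Tor^R_i(N,\kappa)\in\mathbb Z[G],\]
where $\Hilb$ denotes the Hilbert series. We write $z^g$ for the basis elements of $\mathbb Z[G]$.

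\begin{definition}
A reflexive graded $R$-module $N$ is \emph{modeled on} a graded free module $P$ if $N$ and $N^*$ have finite graded free resolutions, $K(N)=K(P)$, and $K(N^*)=K(P^*)$.
\end{definition}

The rows $q=0$ and $q=n$ of the table show that $M$ is modeled on $F$. In particular, $\E\cong\E'$ as soon as $M$ is free.

For a set $I$ of rays, let $k_I=k(x_\rho:\rho\notin I)$ and $S_I=k_I[x_\rho:\rho\in I]$. This localization of $S$ is graded by $G_I=\Pic X/\langle\deg x_\rho:\rho\notin I\rangle$. Localizing resolutions shows that $M_I=M\otimes S_I$ is modeled on $F_I$.

A rational relation $\sum_{\rho\in I}\lambda_\rho u_\rho=0$ defines a homomorphism $\lambda\colon G_I\to\mathbb Q$ with $\deg x_\rho\mapsto\lambda_\rho$. Call the relation \emph{admissible} if the rays with $\lambda_\rho<0$ lie in one cone of $\Sigma$. An admissible relation is nonnegative on nef classes, because such a class has an effective invariant representative that avoids the rays of this cone.

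\begin{lemma}\label{lem:three}
The module $M$ is locally free at all primes of height at most three.
\end{lemma}
\begin{proof}
Dualizing a free resolution of $M$ and using $K(M^*)=K(F^*)$ gives
\[\sum_{i\ge1}(-1)^iK(\Ext^i_S(M,S))=0.\]
By reflexivity, $\Ext^i_S(M,S)$ has codimension at least $i+2$. Pass to a positive $\mathbb Z$-grading and compare the pole orders of the Hilbert series at $1$. This shows that $\Ext^1_S(M,S)$ also has codimension at least four.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
Order the classes so that each $D_{i+1}-D_i$ is effective. Let $I$ range over the supports of the positive relations $\lambda$ with at most three terms. Each $S_I$ is positively graded by its $\lambda$, so $M_I$ is graded free by Lemma~\ref{lem:three}.

By descending induction on $i$, we construct a graded injection $\bigoplus_{j\ge i}S(D_j)^{r_j}\to M$ whose cokernel is torsion-free and becomes free over every $S_I$. The case $i=t+1$ is trivial, and the case $i=1$ proves the theorem.

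Let $Q$ be the cokernel at stage $i+1$, so that $K(Q)=\sum_{j\le i}r_jz^{-D_j}$. Then $Q_{-D_i}$ has dimension $r_i$, and a basis defines a map $\varphi\colon S(D_i)^{r_i}\to Q$. The generators of $Q_I$ have $\lambda$-degrees $-\lambda(D_j)\ge-\lambda(D_i)$. Hence, in a homogeneous basis of $Q_I$, the matrix of $\varphi_I$ has entries in the field $k_I$.

So the kernel of $\varphi$ over the fraction field of $S$ is defined over every $k_I$. Its reduced echelon basis has entries in $\bigcap_Ik_I$, which is $k$ because the sets $I$ cover the rays. As $Q$ is torsion-free and we chose a $k$-basis, the kernel is zero. Thus $\varphi$ is injective and every $\varphi_I$ is split injective.

Let $Q'=\operatorname{coker}\varphi$, so that each $Q'_I$ is free. By the depth lemma, the associated primes of $Q'$ have height at most one. Suppose $(g)\ne0$ is one of them. The irreducible polynomial $g$ involves a variable from some $I$, so $(g)$ survives in $S_I$. This contradicts the freeness of $Q'_I$. Hence $Q'$ is torsion-free, and lifting $\varphi$ to $M$ completes the step.
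\end{proof}

\begin{remark}\label{rem:cofinal}
On a surface, $-u_\rho$ lies in a cone with at most two rays, so the hypothesis of Theorem~\ref{thm:effective} holds. In general, let $P$ be the polytope of an ample divisor on $X$. The normal fan of $P+(-P)$ is centrally symmetric and refines $\Sigma$. Resolving it by star subdivisions in opposite pairs gives a smooth projective toric modification of $X$ to which the theorem applies.
\end{remark}

The next proposition is the main step toward Theorem~\ref{thm:two}. We use the same letter for a variable and its degree.

\begin{proposition}\label{prop:triple}
Let $R=\kappa[x_1,\dots,x_a,y_0,y_1]$ be graded by a finitely generated abelian group $G$. Let $\xi,\eta\colon G\to\mathbb Q$ be homomorphisms with
\begin{equation}\label{eq:signs}
\xi(x_i)>0=\xi(y_0)\ge\xi(y_1),\qquad \eta(y_j)>0\ge\eta(x_i)\qquad\text{for all }i,j.
\end{equation}
Let $N$ be modeled on $P$. Suppose that $N$ is locally free along $V(x)\setminus\{0\}$ but not at the origin. Then $P$ has generators of degrees $p',p,p''$ with
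\[\xi(p')<\xi(p)<\xi(p''),\qquad\eta(p')>\eta(p)>\eta(p'').\]
\end{proposition}
\begin{proof}
Let $T=\kappa[y_0,y_1]$, and let $W$ be the Koszul complex of $x_1,\dots,x_a$ on $N$. Its homology is finitely generated over $T$. Away from the origin, the higher homology vanishes and $H_0(W)$ is locally free. Let $V$ be the double dual of $H_0(W)$ over $T$, which is projective. The cone $C$ of $W\to V$ has homology of finite length, supported at the origin. Let $\delta=\sum\delta_gz^g$ be its graded Euler characteristic. Then
\begin{equation}\label{eq:delta}
K(V)-K(P)=\delta\cdot(1-z^{y_0})(1-z^{y_1}),
\end{equation}
where $K(V)$ is computed over $T$ and has nonnegative coefficients.

As $N$ is reflexive, its only local cohomology along $(y_0,y_1)$ is $L=H^2_{(y)}(N)$. Apply $R\Gamma_{(y)}$ to the triangle $W\to V\to C$. Since $R\Gamma_{(y)}V$ lies in cohomological degree two, we obtain $H_{i-1}(C)\cong\Tor_i^{\kappa[x]}(L,\kappa)$ for $i\ge1$. Thus
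\begin{equation}\label{eq:tor}
\delta=\sum_{i\ge1}(-1)^{i-1}\Hilb\Tor_i^{\kappa[x]}(L,\kappa).
\end{equation}
The graded pieces of $H^2_{(y)}(R)$ have finite dimension, because $\xi-\eta$ is positive on each $x_i$ and each $-y_j$. A free resolution of $N$ therefore gives $\Hilb L=\Hilb H^2_{(y)}(P)$. So each degree occurring in $L$ has the form
\begin{equation}\label{eq:support}
p'+\sum\alpha_ix_i-\beta_0y_0-\beta_1y_1,\qquad\alpha_i\ge0,\quad\beta_j\ge1,
\end{equation}
where $p'$ is the degree of a generator of $P$.

\emph{The middle degree.} By \eqref{eq:support}, the $\xi$-degrees of $L$ are bounded below. So $L$ has a minimal free resolution over $\kappa[x]$, in which the least $\xi$-degree increases strictly at each step. If $\Tor_1^{\kappa[x]}(L,\kappa)$ vanished, then $C$ would be acyclic. This would give $\Tor^R_i(N,\kappa)=\Tor^T_i(V,\kappa)=0$ for $i>0$, contrary to hypothesis. By \eqref{eq:tor}, the part $\delta^\circ$ of $\delta$ of least $\xi$-degree is therefore nonzero and has nonnegative coefficients.

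According to whether $\xi(y_1)$ is zero or negative, the part of \eqref{eq:delta} of least $\xi$-degree is
\[\delta^\circ(1-z^{y_0})(1-z^{y_1})\qquad\text{or}\qquad\delta^\circ(z^{y_0+y_1}-z^{y_1}).\]
This element is nonzero, since the $y_j$ have infinite order, and its coefficients sum to zero. Let $p$ be a degree with negative coefficient. By \eqref{eq:delta}, $p$ is the degree of a generator of $P$. Since $\delta^\circ\ge0$, we also have $\delta_{p-y_j}>0$ for some $j$.

\emph{The outer degrees.} By \eqref{eq:tor}, $L$ is nonzero in a degree obtained from $p-y_j$ by subtracting a nonempty sum of $x_i$. By \eqref{eq:support}, there is a generator degree $p'$ such that $p-p'$ is a nonempty sum of $x$-degrees minus a nonempty sum of $y$-degrees. Hence $\xi(p-p')>0>\eta(p-p')$.

Now repeat the construction for $N^*$, which is modeled on $P^*$. The projective module obtained is $V^*$, as the two agree off the origin. Comparing the two instances of \eqref{eq:delta}, the new Euler characteristic $\delta^*$ satisfies $\delta^*_{-g-y_0-y_1}=\delta_g$. In particular $\delta^*_{-p-y_{1-j}}\ne0$. The preceding paragraph, applied to $N^*$, gives a generator of $P^*$ of degree $-p''$ with $\xi(p''-p)>0>\eta(p''-p)$.
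\end{proof}

In our applications $\xi$ and $\eta$ are admissible relations. The three degrees then come from three of the $D_i$, no difference of which is nef. A union of two nef chains contains no such triple.

\begin{proof}[Proof of Theorem~\ref{thm:two}(a)]
Suppose $M$ is not free. Let $Z\subset\Spec S$ be a component of its non-free locus, and let $I$ be the set of variables vanishing on $Z$. Let $e$ be the dimension of the span of the corresponding rays. The torus $\Spec k[\Pic X]$ preserves $Z$, and its orbits in the open coordinate stratum of $V(x_\rho:\rho\in I)$ have codimension $2-e$. By Lemma~\ref{lem:three},
\[4\le\operatorname{codim}Z\le|I|+2-e.\]
This forces $e=2$, $|I|\ge4$ and $Z=V(x_\rho:\rho\in I)$. The same holds for every component, so $M_I$ is locally free exactly off the origin of $\Spec S_I$.

Choose $y_0,y_1$ in $I$ that are not adjacent in the cyclic order on $I$, and call the remaining variables $x_i$. Both open arcs between the $y$-rays contain an $x$-ray. Either the $y$-rays are opposite, or a positive combination of them is an $x$-ray. This gives a relation $\eta$.

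If the cone generated by the $x$-rays is a linear subspace, let $\xi$ be a positive relation among all of them. Otherwise that cone contains one of the $y$-rays, say that of $y_1$, in its interior. Writing this ray as a positive combination of all the $x$-rays gives $\xi$.

These relations satisfy \eqref{eq:signs}. Each has at most one negative coefficient, so both are admissible. Proposition~\ref{prop:triple}, applied to $M_I$, gives a contradiction.
\end{proof}

In higher dimension we first cut down to two $y$-variables.

\begin{lemma}\label{lem:cut}
Divide the variables of $S$ into $y_0,\dots,y_b$ and the remaining $x_i$. Suppose that $\fb\subset(y)$, and that $H^q(X,\cL)=0$ for $0<q<b$ and all $\cL\in\Pic X$. Then $\fb$ has grade at least $b+1$ on $M$ and $M^*$, and $y_0,\dots,y_b$ is a regular sequence on both.

Suppose moreover that $M$ is locally free along $V(y_2,\dots,y_b)\setminus V(y)$, that there are admissible relations satisfying \eqref{eq:signs}, and that the $D_i$ form two nef chains. Then $M$ is free.
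\end{lemma}
\begin{proof}
The table gives $H^i_\fb(M)=H^i_\fb(M^*)=0$ for $i\le b$, which proves the first assertion.

Let $N$ and $N'$ be the reductions of $M$ and $M^*$ to $R=S/(y_2,\dots,y_b)$. Reduction preserves the graded Betti numbers. Off $V(y_0,y_1)$, the modules $N$ and $N'$ are locally free and dual to each other. Since $y_0,y_1$ is a regular sequence on both, each is its own module of sections over that open set. So $N$ is reflexive with dual $N'$, and it is modeled on $F\otimes R$. By Proposition~\ref{prop:triple}, $N$ is free, and hence so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(b)]
We use induction on the height of the tower, over all algebraically closed fields. Put $b=n_1$. Let $\pi\colon X\to\PP^b$ be the projection and $y_0,\dots,y_b$ the variables of the base. The fiber $Y$ is a shorter tower, and $\Pic X\to\Pic Y$ is onto. Pushing forward one stage at a time shows that each $R^q\pi_*\cL$ is a sum of line bundles, and that $H^q(X,\cL)=0$ for $0<q<b$. So the first part of Lemma~\ref{lem:cut} applies. If $Y$ is a point, it already shows that $M$ is free.

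Otherwise, let $\xi$ be a positive relation among all rays of $Y$. The sum of the $y$-rays lies in a cone of the fan of $Y$, which gives $\eta$. Both relations are admissible and satisfy \eqref{eq:signs}. It remains to check local freeness.

Let $\cG=\E\otimes\cL$ and $d=\dim Y$. Let $\tau_q\ge0$ be the degree of the divisorial part of the torsion of $R^q\pi_*\cG$. Off a subset of codimension two, relative duality gives exact sequences
\[0\to\mathcal Ext^1(R^{q+1}\pi_*\cG,\OO)\to R^{d-q}\pi_*(\cG^*\otimes\omega_\pi)\to(R^q\pi_*\cG)^*\to0.\]
Therefore
\[\deg R^q\pi_*\cG+\deg R^{d-q}\pi_*(\cG^*\otimes\omega_\pi)=\tau_q+\tau_{q+1}.\]
Twisting by $\pi^*\OO(j)$ for $j\gg0$ shows that the table determines the Hilbert polynomials of these direct images. So the left side is the same as for $\E'$, namely zero. Thus all $R^q\pi_*(\E\otimes\cL)$ are free at every point $w\in\PP^b$ of codimension at most one, with the same ranks as for $\E'$.

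By base change, $\E$ and $\E'$ have the same table on the geometric fiber over $w$. Nef classes restrict to nef classes, so the two bundles are isomorphic there by induction. Isomorphisms form an open subset of the space of maps, so one exists over the infinite field $k(w)$. By base change again, it extends over a neighborhood of $w$.

Hence $\E$ and $\E'$ are isomorphic locally over an open set $U\subset\PP^b$ whose complement has codimension at least two. It follows that $M$ is locally free at all points of $\Spec S\setminus V(y)$ lying over $U$. After a linear change of the $y_j$, the line $y_2=\dots=y_b=0$ lies in $U$. Now Lemma~\ref{lem:cut} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(c)]
By \cite{Kle88}, $X$ is the projectivization of a sum of $b+1$ line bundles on $\PP^a$. By (b), we may assume that $b<a$. Let $x_0,\dots,x_a$ be the base variables and $y_0,\dots,y_b$ the fiber variables, so that $V(\fb)=V(x)\cup V(y)$. After renumbering, the relations of the fan are $\sum u_{y_j}=0$ and $\sum u_{x_i}=\sum_{j\ge1}e_ju_{y_j}$ with $e_j\ge0$. These provide $\eta$ and $\xi$. Line bundles on $X$ have cohomology only in degrees $0,b,a,a+b$. By Lemma~\ref{lem:cut}, it suffices to show that $M$ is locally free on $U=\Spec S\setminus V(y)$.

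Consider the exact sequence
\[H^i_{(y)}(M)\to H^i_\fb(M)\to H^i_{V(x)}(U,M)\to H^{i+1}_{(y)}(M).\]
The first term vanishes for $i\ne b+1$, since $y$ is a regular sequence. The second vanishes for $i\le a$ with $i\ne b+1$, by the table. The third vanishes for $i\le b$, since $\fb\subset(x)$. In particular $H^{b+1}_{(y)}(M)\to H^{b+1}_\fb(M)$ is injective.

Both of these modules have the Hilbert function of $H^{b+1}_{(y)}(F)=H^{b+1}_\fb(F)$. For the first, use a free resolution of $M$; for the second, use the table. So the map is bijective, and $H^i_{V(x)}(U,M)=0$ for all $i\le a$. As $U$ is quasi-affine, $M$ has depth at least $a+1$ at every point of $V(x)\cap U$. The same holds for $M^*$.

Suppose $\fp\in U$ is a generic point of the non-free locus. It lies in $V(x)$ and has height $h\le a+b+1\le2a$. Local duality for bundles on the punctured spectrum shows that $H^i_\fp(M_\fp)$ is dual to $H^{h+1-i}_\fp(M^*_\fp)$ for $2\le i<h$. One of $i$ and $h+1-i$ is at most $a$, so these modules all vanish. Thus $M_\fp$ is free, a contradiction.
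\end{proof}

\section{Sharpness of the criteria}\label{sec:sharp}

Suppose that $0\to\cA\to\E'\to\cB\to0$ is an exact sequence of bundles whose connecting maps vanish in every twist. Then $\cA\oplus\cB$ has the table of $\E'$. If $\cB$ is not a sum of line bundles, the Krull--Schmidt theorem shows that $\E'$ is not determined.

\begin{example}
Let $k=\mathbb C$ and fix integers $d_1,\dots,d_4\ge0$. Let $\varphi$ be a general skew $4\times4$ matrix of forms of degrees $1+d_i+d_j$ on $\PP^4$. Its six entries have no common zero, so by generic smoothness its Pfaffian defines a smooth threefold $X$. We have $\Pic X=\mathbb Z\cdot\OO(1)$.

The matrix $\varphi$ and its Pfaffian adjoint form a matrix factorization \cite{Eis80}. So the image and cokernel of $\varphi$ over the coordinate ring of $X$ are maximal Cohen--Macaulay modules of rank two. They give a sequence as above, with $\E'=\bigoplus\OO(d_i)$ and no intermediate cohomology. The cokernel needs four generators, so it is not free.

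For $(d_i)=(0,0,0,0)$ this is the spinor sequence on the quadric threefold, where $\OO^4$ is therefore not determined. For $(d_i)=(0,1,2,3)$ we get an ample chain with all multiplicities one that is not determined. So both restrictions in Theorem~\ref{thm:general}(a) are needed.
\end{example}

\begin{proposition}\label{prop:examples}
Let $X$ be a $\PP^b$-bundle over $\PP^1$, where $b\ge1$, with Cox ring $S=k[x_0,x_1,y_0,\dots,y_b]$. Let $u,v$ be two of the $y_j$. Let $K'$ and $K''$ be the minimal free resolutions of nonzero $\Pic X$-graded modules of finite length over $k[x_0,x_1]$ and $k[u,v]$. Let $\cK$ be the complex on $X$ defined by $K'\otimes K''$. Then $\cK_2$ is not determined.
\end{proposition}
\begin{proof}
Over $S$, the complex $K'\otimes K''$ minimally resolves a module $N$ of projective dimension four supported in $V(x)$. So $\cK$ is exact. Put $\cB=\ker(\cK_1\to\cK_0)$. Its Cox module is the second syzygy of $N$, which is not free. Writing $H^q_*$ for the sum over all twists, we must show that $H^q_*(\cK_2)\to H^q_*(\cB)$ is onto.

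By the K\"unneth formula on $(\mathbb A^2\setminus0)\times(\mathbb A^{b+1}\setminus0)$,
\[\bigoplus_qH^q_*(\OO_X)=\bigl(k[x]\oplus H^2_{(x)}(k[x])\bigr)\otimes\bigl(k[y]\oplus H^{b+1}_{(y)}(k[y])\bigr).\]
Tensoring the first factor with $K'$, or the second with $K''$, gives homology only in degrees $0$ and $2$. So the complex $H^q_*(\cK)$ is exact at $\cK_1$.

It remains to see that the connecting map $H^{q-1}_*(\cK_0)\to H^q_*(\cB)$ factors through $H^q_*(\cK_2)$. The subcomplex $K'\otimes K''_0$ defines a short exact sequence of bundles ending in $\cK_0$. It maps to $0\to\cB\to\cK_1\to\cK_0\to0$, and its first term maps to $\cB$ through $\cK_2$. The factorization follows by naturality.
\end{proof}

\begin{example}
Let $X=\PP^1\times\PP^b$. Three pairwise incomparable classes can be written as $(-d_0,-e_2)$, $(-d_1,-e_1)$, $(-d_2,-e_0)$ with $d_0<d_1<d_2$ and $e_0<e_1<e_2$. In two variables, every strictly increasing triple is the degree sequence of the pure resolution of a module of finite length \cite[Thm.~0.1]{ES09}. For such $K'$ and $K''$, the summands of $\cK_2$ have exactly the three given classes.

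Together with Theorem~\ref{thm:two} and Dilworth's theorem, this gives a classification. For a set $\Delta\subset\Pic(\PP^1\times\PP^b)$, all sums of line bundles from $\Delta$ are determined if and only if $\Delta$ has no three pairwise incomparable elements.
\end{example}

\begin{example}
Let $X$ be the blow-up of $\PP^n$ along a linear subspace of codimension two, with hyperplane class $H$ and exceptional divisor $E$. It is a $\PP^{n-1}$-bundle over $\PP^1$. The $x_i$ have degree $H-E$, the variable $y_0$ has degree $E$, and the other $y_j$ have degree $H$.

For $n\ge3$, take the Koszul complexes on $x_0,x_1$ and $y_1,y_2$. After a twist, we find that
\[\OO(-E)\oplus\OO^4\oplus\OO(E)\]
is not determined, although its summands form an effective chain. So Theorem~\ref{thm:effective} does not extend to all toric varieties. The rays of the $x_i$ occur in a positive relation with four terms when $n=3$, so ``three'' cannot be replaced by ``four'' in its hypothesis.

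For $n=2$, take the Koszul complexes on $x_0,x_1$ and $y_0,y_1$. In the basis $H-E,E$ of the effective cone, the summands of $\cK_2^*$ have classes $(2,0),(2,1)$ and $(1,1),(1,2)$. They form two effective chains. Thus ``nef'' cannot be replaced by ``effective'' in Theorem~\ref{thm:two}, even for surfaces.
\end{example}

\end{document}
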